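# Almost convexity of isometric HNN extensions without synchronising paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elder proved that an isometric multiple HNN extension of a group with the falsification by fellow traveler property is almost convex. We give a complete half-page proof. It simplifies Elder's own second proof, by loop shortening, by removing all fellow traveling in the extension: the shortened loop only has to pass near two points. The same observation extends the theorem to length-preserving isomorphisms between arbitrary quasiconvex subgroups.

## 1. The theorem

Let $A$ be a group with a finite inverse-closed generating set $X$, and let $\phi_i:U_i\to V_i$, for $1\le i\le n$, be isomorphisms between subgroups of $A$. The multiple HNN extension is
$$G=\langle A,s_1,\dots,s_n \mid s_i^{-1}us_i=\phi_i(u),\ u\in U_i\rangle .$$
For a stable letter $s=s_i^{\pm1}$, put $H_s=U_i$ if $s=s_i$, and $H_s=V_i$ if $s=s_i^{-1}$.

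Let $d$ be the path metric on the Cayley graph of $G$ with respect to $X\cup\{s_1,\dots,s_n\}$. Write $|g|=d(1,g)$, and let $B(N)$ be the closed metric ball of radius $N$ about $1$. We identify a path with its label when the starting vertex is understood, and write $\ell(w)$ for its length. An *$X$-word* is a word without stable letters. It is *geodesic* if it is geodesic in $(A,X)$. A path *lies within $K$ of* another if each vertex of the first is at distance at most $K$ from some vertex of the second.

Following Cannon [5], $G$ is *almost convex* for this generating set if there is a constant $C$ such that any $g,g'$ with $|g|=|g'|=N$ and $d(g,g')\le2$ are joined inside $B(N)$ by a path of length at most $C$.

We use two hypotheses.

**(F)** There is an integer $k\ge1$ such that, in the Cayley graph of $(A,X)$, every non-geodesic path lies within $k$ of a shorter path with the same endpoints.

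**(I)** There is an integer $L\ge 0$ such that, for each stable letter $s$, every geodesic $X$-word representing an element of $H_s$ is a concatenation of *blocks*. A block is an $X$-word $b$ for which $s^{-1}bs$ is represented by an $X$-word $b'$ with $\ell(b')=\ell(b)\le L$.

The falsification by fellow traveler property of Neumann and Shapiro [9] says that every non-geodesic path is $k$-fellow traveled by a shorter one with the same endpoints. Both its synchronous and its asynchronous form immediately give (F).

An *isometric* multiple HNN extension in the sense of [1] satisfies (I) by definition. The blocks are the given generating words $u_{ij}^{\pm1}$ of $U_i$ and $v_{ij}^{\pm1}$ of $V_i$, where $s_i^{-1}u_{ij}s_i=v_{ij}$. "Totally geodesic" says that geodesic words for elements of these subgroups are concatenations of blocks. "Strip equidistant" says that $\ell(u_{ij})=\ell(v_{ij})$.

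(If total geodesicity is read in $G$ rather than in $A$, then (I) still holds. Elements of $H_s$ then have the same length in both groups, so their $A$-geodesics are $G$-geodesics.)

The following statement therefore contains the main theorem of [1].

**Theorem 1.** *Assume (F) and (I), and put $K=\max(k,L+1)$. Any $g,g'\in G$ with $|g|=|g'|=N$ are joined inside $B(N)$ by a path of length at most $8K\,d(g,g')$. In particular, $G$ is almost convex with respect to $X\cup\{s_1,\dots,s_n\}$.*

The only outside result in the proof is the following; see [7, Chapter IV.2].

**Britton's lemma.** *The group $A$ embeds in $G$. A word that represents $1$ and involves a stable letter contains a* pinch*: a subword $s^{-1}us$, where $s$ is a stable letter and $u$ is a possibly empty $X$-word representing an element of $H_s$.*

## 2. Previous proofs, and what is new

Elder gave two proofs of the theorem.

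The proof in [1, Theorem 4.1] analyses the positions of stable letters on geodesics to $g$ and $g'$. It has three cases, which split into eleven. It also quotes from [3] that the falsification by fellow traveler property implies almost convexity. A variant with different hypotheses is [4, Theorem 11.4].

The second proof, in [2], is the simplest earlier proof I know. It goes through the *basepoint loop shortening property*: every loop is fellow traveled by a shorter loop with the same base point. It involves three results.

1. Theorem 5.5 of [2] shortens a loop by replacing a subword. This shifts the timing of the rest of the loop, so the fellow traveling it directly gives is asynchronous.
2. Theorem 3.2 of [2] converts asynchronous loop shortening into synchronous loop shortening, by a three-case surgery on reparametrised paths. This is much the longest part. In this application one could instead add an argument that chooses the subword so as to bound the shift.
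3. Theorem 4.2 of [2] shortens the triangle $1,g,g'$ twice. It then builds a seven-piece path that crosses between the three synchronised loops at prescribed times.

I take from [2] the idea of shortening the triangle until it fits in the ball, and the two shortening moves. Stepping back from the sphere before crossing to another path is also Elder's device [1, 2, 3].

**The new point is that no correspondence between the loops is needed.** If a loop at $1$ of length at most $2N$ passes through $q$ and $q'$, then its arc between them has length at most $2N-|q|-|q'|$. So points near the sphere are automatically close along the loop.

This one inequality removes item 2, or any substitute for it. It also removes the fellow-traveling estimates in item 1, and the crossings through the intermediate loop in item 3. The price is a larger constant, $16K$, where [2] obtains $6\kappa+2$ from a synchronous loop shortening constant $\kappa$.

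Because only two points need to be followed, the argument also proves Theorem 2 below, in which geodesics need not run along the associated subgroups. To my knowledge that theorem is new.

## 3. Proof of Theorem 1

Put $m=d(g,g')$ and $r=Km$. If $N\le r$, join $g$ to $g'$ by geodesics through $1$. Otherwise let $\lambda$ be a geodesic triangle $1\to g\to g'\to1$. It is a loop at $1$ of length $2N+m$.

**Step 1: shrink the loop into the ball.** As long as the loop is longer than $2N$, do the following.

* If it contains a non-geodesic $X$-word, shorten that word by (F).
* If not, the loop involves a stable letter, since a nonempty $X$-word representing $1$ is not geodesic. So it contains a pinch $s^{-1}us$, and $u$ is geodesic. Write $u=b_1\cdots b_t$ as in (I), and replace the pinch by $b_1'\cdots b_t'$, which is two letters shorter. The pinch lies within $L+1$ of its replacement, because
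$$s^{-1}b_1\cdots b_j=b_1'\cdots b_j'\,s^{-1}\quad\text{in }G\qquad(0\le j\le t).$$

Each move gives a shorter loop at $1$, and the old loop lies within $K$ of the new one. After at most $m$ moves we have a loop $\mu$ at $1$, of length at most $2N$, such that $\lambda$ lies within $r$ of $\mu$. A loop at $1$ of length at most $2N$ is contained in $B(N)$.

**Step 2: walk to the new loop.** From $g$, walk $r$ steps down its side of the triangle towards $1$, reaching a vertex $p$. Then walk at most $r$ steps to a vertex $q$ of $\mu$. This walk stays in $B(N)$ because $|p|=N-r$. Its length is at most $2r$, so $|q|\ge N-2r$. In the same way, walk from $g'$ through $p'$ to a vertex $q'$ of $\mu$.

The loop $\mu$ runs from $1$ to one of $q,q'$, then to the other, then back to $1$. The middle arc therefore has length at most
$$2N-|q|-|q'|\le 4r .$$
This arc and the two walks join $g$ to $g'$ inside $B(N)$, with total length at most $8r$. ∎

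**Corollary** (Elder [1]). *Wise's non-Hopfian group [10],*
$$\langle a,b,c,d,s,t\mid c=ab=ba,\ d=c^2,\ s^{-1}as=d,\ t^{-1}bt=d\rangle,$$
*is almost convex with respect to the displayed generators.*

*Proof.* The base group is $\mathbb Z^2$, with $a=(1,0)$, $b=(0,1)$, $c=(1,1)$ and $d=(2,2)$. Every finite generating set of an abelian group has the falsification by fellow traveler property [9], so (F) holds.

The linear forms $x-\frac34y$, $y-\frac34x$ and $\frac14(x+y)$ take the value $1$ on $a$, $b$ and $d$ respectively. Each has absolute value less than $1$ on the other three generators. Hence $a^j$, $b^j$ and $d^j$ are the only geodesic words for the elements they represent, and (I) holds with $L=1$. ∎

## 4. An extension to quasiconvex subgroups

This section is not needed for Elder's theorem. Write $|\cdot|_X$ for word length in $A$, and consider the following hypothesis.

**(Q)** Each $\phi_i$ preserves $|\cdot|_X$, and the associated subgroups are quasiconvex. That is, there is an integer $c\ge0$ such that, in the Cayley graph of $(A,X)$, every vertex of a geodesic with endpoints in some $H_s$ is within $c$ of $H_s$.

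Hypothesis (I) implies (Q) with $c=L$. Indeed, replacing blocks gives $|s^{-1}hs|_X\le|h|_X$ for $h\in H_s$, and the letter $s^{-1}$ gives the reverse inequality.

**Theorem 2.** *Assume (F) and (Q). Then the conclusion of Theorem 1 holds with $K=\max(k,\ 4ck+c+1)$.*

*Proof.* Step 2 needs $\mu$ to pass within $r$ of just two vertices of $\lambda$, namely $p$ and $p'$. So it suffices to prove the following claim and apply it at most $m$ times, each time moving the two marks to nearby vertices of the new loop.

*Claim. Given a loop at $1$ of positive length with two marked vertices, there is a shorter loop at $1$ passing within $K$ of both.*

If the loop contains a non-geodesic $X$-word, use (F). Otherwise, as before, it contains a pinch $s^{-1}us$ with $u$ geodesic. We will replace this pinch, so marked vertices that are not on $u$ remain on the loop.

Write $u=\alpha\beta\gamma$, with possibly empty factors, so that every marked vertex on $u$ is one of the two cut points. By quasiconvexity there are $X$-words $z,z'$ of length at most $c$ such that $\alpha z$ and $\alpha\beta z'$ represent elements of $H_s$. Then each of the three words
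$$\alpha z,\qquad z^{-1}\beta z',\qquad z'^{-1}\gamma$$
represents an element $h$ of $H_s$. Replace each by a geodesic $X$-word for $s^{-1}hs$, and let $v$ be the concatenation of the results.

The word $v$ represents $s^{-1}us$. Read from the start of the pinch, it passes within $c+1$ of both cut points. Since the $\phi_i$ preserve length,
$$\ell(v)\le\ell(u)+4c\qquad\text{and}\qquad |s^{-1}us|_X=\ell(u).$$
So at most $4c$ applications of (F) turn $v$ into a word of length $\ell(u)$ that passes within $4ck+c+1$ of both cut points. Substituting this word for the pinch shortens the loop by two. ∎

**Examples.** Hyperbolic groups have the falsification by fellow traveler property for every finite generating set (see [2, 9]). So if $A$ is hyperbolic and $U\le A$ is quasiconvex, then
$$\langle A,s\mid s^{-1}us=u,\ u\in U\rangle$$
is almost convex with respect to $X\cup\{s\}$, for every finite generating set $X$ of $A$.

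Hypothesis (I) can fail even in the simplest such cases. Take $A=\langle a\rangle\times\langle t\rangle\cong\mathbb Z\times\mathbb Z/2$, generated by $a$ and $b=at$, and let $U=\langle a\rangle$. The geodesics $ba^jb$, for $j\ge0$, meet $U$ only at their endpoints, so they cannot be cut into blocks of bounded length.

**Neither half of (Q) can be dropped.**

* The group $\langle a,s\mid s^{-1}as=a^2\rangle$ has base $\mathbb Z$ and quasiconvex associated subgroups, but is not almost convex [8].
* Take $A=F(a,b)\times\langle e\rangle$ with its standard generators, which satisfies (F), and let $\phi$ be the identity on $\langle ae,be\rangle$. Then $\phi$ preserves length, but Elvey Price [6] showed that the extension is not almost convex with respect to $\{a,b,e,s\}$.
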